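\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newcounter{cnt}
\newtheorem{theorem}[cnt]{Theorem}
\newtheorem{lemma}[cnt]{Lemma}
\newtheorem{prop}[cnt]{Proposition}

\begin{document}

\title{The entropy of Kari--Culik tilings and of their subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kari--Culik tileset is known to have positive entropy $h$. We prove that $1/30<h<1/10$, that $h$ is computable, and that every $n\times n$ square of a Sturmian tiling can be retiled in $e^{(h-o(1))n^2}$ ways with the same border. We then show that the entropies obtainable by forbidding finitely many patterns are exactly the right-computable numbers of $[0,h]$. The value $0$ answers a question of Durand, Gamard and Grandjean.
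\end{abstract}

\section{Introduction}

The thirteen Wang tiles of Kari and Culik~\cite{Kari,Culik} are aperiodic for an arithmetic reason: each row multiplies an average by $2$ or by $1/3$. Unlike the classical self-similar tilesets, they leave a lot of freedom. Nikola, Hexner and Levine~\cite{NHL} reported that exchangeable $2\times2$ patches give them positive entropy. Durand, Gamard and Grandjean~\cite{DGG} proved this, by showing that such \emph{substitutive pairs} occur densely in every tiling. The journal version~\cite{DGG2} adds that the entropy stays positive under certain further restrictions. Siefken~\cite{Siefken} described the subsystem with Sturmian rows, which has entropy zero.

Two questions remain: how large is the entropy $h$, and how does it react to additional local rules? To our knowledge no numerical bound has been published. It is asked in~\cite{DGG} whether finitely many forbidden patterns can bring the entropy down to zero. The best general result is that of Desai~\cite{Desai} (see also~\cite{BMP}): the entropies of the subshifts of finite type inside a given one are dense between $0$ and its entropy. This gives neither the value $0$ nor any other prescribed intermediate value.

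We prove the following, with natural logarithms throughout.
\begin{itemize}
\item Every $n\times n$ square of a Sturmian tiling belongs to a substitutive family of size $e^{(h-o(1))n^2}$. The exponent is optimal, and it follows that $h$ is computable (Theorem~\ref{thm:family}). Moreover $1/30<h<1/10$ (Theorem~\ref{thm:bounds}).
\item Every subshift of entropy less than $h$ embeds in the Kari--Culik tilings, after a product with a suitable subshift of finite type of entropy zero. The entropies obtainable by forbidding finitely many patterns are exactly the right-computable numbers of $[0,h]$ (Theorem~\ref{thm:main}).
\end{itemize}
We do not obtain a closed formula for $h$.

Several tools are borrowed. Extremal height functions go back to Thurston~\cite{Thurston}. Gluing by truncation is standard for random surfaces~\cite{CKP,Sheffield}; the difficulty here is that the horizontal slope has no room to vary. Coding between markers is Krieger's method~\cite{Krieger}. We also use a discrete Brunn--Minkowski inequality~\cite{KL,HKS} and the theorem of Hochman and Meyerovitch~\cite{HM}.

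Section~\ref{sec:tiles} presents the tileset in convenient coordinates. Section~\ref{sec:value} studies the value of $h$, and Section~\ref{sec:forbid} the effect of forbidden patterns. The last section shows that our system of entropy zero has the slowest possible order of growth.

\section{Presentation of the tileset}\label{sec:tiles}

\subsection{Tiles and averages}

A tile has a left state $s$, a right state $s'$, a bottom value $a$ and a top value $b$. There are two types of tiles, with disjoint sets of state colors:
\begin{align*}
\text{doubling:}\quad & b=2a+s'-s, && s,s'\in\{0,1\},\ a\in\{0,1\},\ b\in\{0,1,2\};\\
\text{dividing:}\quad & a=3b+s'-s, && s,s'\in\{0,1,2\},\ a\in\{1,2\},\ b\in\{0,1\}.
\end{align*}
Each equation has six solutions. On top of a doubling tile, the value $0$ receives a special color $0'$. The doubling tile with $(a,b)=(0,1)$ has a second copy with $0'$ at the bottom. These are the thirteen tiles of~\cite{DGG}, with the states numbered in reverse order.

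Let $X$ be the set of tilings of the plane. For a subshift $Y$, let $C_Y(n)$ be its number of $n\times n$ patterns and $h(Y)=\lim n^{-2}\log C_Y(n)$ its entropy. We put $h=h(X)$. \emph{Row} $n$ lies between the horizontal \emph{lines} $n$ and $n+1$, and column $k$ between the abscissas $k$ and $k+1$. All tiles of a row have the same type. We write $a_n(k)$ for the value on line $n$ in column $k$.

An \emph{orbit} is a sequence $(x_n)_{n\in\Z}$ in $[1/3,2]$ with $x_{n+1}\in\{2x_n,x_n/3\}$; the successive choices are its \emph{types}. Three doublings, or two divisions, are never consecutive. Modulo $\log6$, the number $\log x_n$ follows the irrational rotation by $\log2$. So the $x_n$ are distinct and equidistribute, uniformly over orbits, for the measure
\[ d\nu=\frac{dx}{x\log 6}. \]
Two orbits with the same types are proportional, hence equal by density. By compactness, $x_0$ is a continuous function of the types. An irrational $x_0$ determines its orbit. The next lemma is a uniform version of a fact from~\cite{DGG}.

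\begin{lemma}\label{lem:avg}
The row types of a tiling are the types of an orbit $(x_n)$. The average of $a_n$ over an interval tends to $x_n$ as the length grows, uniformly over tilings and intervals.
\end{lemma}
\begin{proof}
Take a sequence of tilings and of longer and longer intervals. Along a subsequence, the type of each row stabilizes and the average on each line $n$ tends to some $y_n\le 2$. Summing the tile equations gives $y_{n+1}=2y_n$ and $y_n\le1$ for a doubling row, and $y_{n+1}=y_n/3$ and $y_n\ge1$ for a dividing row. Because of the color $0'$, the line above two doubling rows contains no zero. Four consecutive doubling rows would thus give an average at least $2$ under the fourth, which is impossible. So every line has a dividing row somewhere below it, and $y_n\ge1/3$. Hence $(y_n)$ is the orbit with the limit types. A constant sequence of tilings gives the first claim, and continuity gives the second.
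\end{proof}

\subsection{Obstacles and placements}

In~\cite{DGG}, Sturmian rows are pictured by counting evenly spaced obstacles; the nested progressions below correspond to the phase parameter of~\cite{Siefken}. As a tool, we need this picture for all tilings.

A \emph{frame} is a sequence of progressions $\Lambda_n=t_n+x_n^{-1}\Z$, where $(x_n)$ is an orbit, such that $\Lambda_n\subset\Lambda_{n+1}$ at a doubling and $\Lambda_n\supset\Lambda_{n+1}$ at a division. Line $n$ is \emph{sparse} in the first case and \emph{dense} in the second. The elements of $\Lambda_n$ are the \emph{obstacles} on line $n$.

The lines containing a given obstacle form an interval. Indeed, an element of $\Lambda_n\setminus\Lambda_{n+1}$ is not in $\Lambda_{n+1}+3x_n^{-1}\Z[1/2]$, and all obstacles of later lines are.

Suppose that the $m$ rows between lines $n$ and $n+m$ consist of $i$ doublings and $j$ divisions. The obstacles that \emph{cross} this strip, that is, lie on all its lines, form a progression of step
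\begin{equation}\label{eq:cross}
P=3^j/x_n=2^i/x_{n+m},\qquad\text{where } i,j\ge\floor{m/3}.
\end{equation}
This follows by induction on $m$, since a class modulo $2^i$ meets every class modulo $3$.

A \emph{placement} is an integer-valued function $p$ on the obstacles whose \emph{gaps} $p(\xi+1/x_n)-p(\xi)$, for $\xi\in\Lambda_n$, obey two conditions:
\begin{itemize}
\item on a sparse line, every gap is at least $1$;
\item on a dense line, every gap is $0$ or $1$, and two consecutive gaps have sum at least $1$.
\end{itemize}
A gap on a sparse line is at most a sum of three gaps of the nearest dense line below. So all gaps lie in $\{0,1,2,3\}$.

\begin{lemma}\label{lem:dict}
Every placement defines a tiling in which $a_n(k)$ is the number of $\xi\in\Lambda_n$ with $p(\xi)=k$. Every tiling arises in this way, uniquely up to a translation of the frame.
\end{lemma}
\begin{proof}
Given $p$, put $\Xi(k,n)=\max\{\xi\in\Lambda_n: p(\xi)<k\}$. Then
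\begin{equation}\label{eq:Xi}
\Xi(k+1,n)-\Xi(k,n)=\frac{a_n(k)}{x_n},\qquad
\Xi(k,n+1)-\Xi(k,n)=\begin{cases} s/x_{n+1}&\text{(doubling)},\\ -s/x_n&\text{(dividing)},\end{cases}
\end{equation}
with $s\in\{0,1\}$ and $s\in\{0,1,2\}$ respectively. Write the state $s$ on this vertical edge. The tile equations say exactly that the increments~\eqref{eq:Xi} sum to zero around each square. The conditions on gaps say exactly that $a_n\in\{0,1\}$ on sparse lines and $a_n\in\{1,2\}$ on dense lines. Prime the zeros on top of doubling rows. This is legal because the line above two doubling rows is dense.

Conversely, in a tiling, \eqref{eq:Xi} defines $\Xi$ up to a constant. The sets $\Lambda_n=\Xi(0,n)+x_n^{-1}\Z$ form a frame. For $\xi\in\Lambda_n$, set $p(\xi)=k$ when $\Xi(k,n)<\xi\le\Xi(k+1,n)$. On two consecutive lines, the value of $\Xi$ in the coarser progression is obtained by rounding down its value in the finer one. So $p(\xi)$ does not depend on $n$.
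\end{proof}

We measure displacements by
\[ u(\xi)=p(\xi)-\xi,\qquad U(k,n)=k-\Xi(k,n). \]
By~\eqref{eq:Xi}, $U$ changes by at most $2$ along any edge, and $|u(\xi)-U(p(\xi),n)|\le3$ for $\xi\in\Lambda_n$. By Lemma~\ref{lem:avg}, $U(k,n)=o(k)$ on each line.

\subsection{Existence of placements}

Put $\eps(x)=\min(|1/x-1|,\ 1/x-1/2)$.

\begin{lemma}\label{lem:ops}
On a given frame, placements are closed under maximum, minimum, addition of an integer, and the operations $\floor{(p+p')/2}$ and $\ceil{(p+p')/2}$. If a real function $w$ changes by at most $\eps(x_n)$ between neighbors on each line $n$, then $\floor{\xi+w(\xi)}$ is a placement. The same holds on any part of the frame.
\end{lemma}
\begin{proof}
All conditions have the form $p(\xi')-p(\xi)\ge c$ with $c\in\Z$. Such inequalities survive maxima, minima, averages and rounding. The gaps of $\xi+w(\xi)$ are at least $1$ on sparse lines and lie in $[1/2,1]$ on dense lines.
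\end{proof}

We call a tiling \emph{Sturmian} if it comes from $p(\xi)=\floor\xi$ on some frame. Then $0<U\le3$ everywhere.

\section{The value of the entropy}\label{sec:value}

\subsection{Introduction}

For a tiling $\tau$ and a rectangle $B$ of area $|B|$, let $F(\tau,B)$ be the number of ways to tile $B$ with the border that it has in $\tau$. Say that $B$ is \emph{level} in $\tau$ if $U$ varies by at most $5$ over the vertices of $B$. Every rectangle of a Sturmian tiling is level. Let $F(n)$ be the minimum of $F(\tau,B)$ over all level $n\times n$ squares.

Clearly $F(n)\le C_X(n)$, and our aim is to show that both have the same growth rate. We take typical tilings for a measure of maximal entropy, remove their vertical slope, and bend them to fit a level border.

\subsection{Typical tilings}

Fix an ergodic translation-invariant probability measure $\mu$ on $X$ with entropy $h$. Under $\mu$, the average $x_0$ has law $\nu$, so it is almost surely irrational. In this subsection and the next two, $N$ denotes the denominator of a convergent of $\log2/\log6$.

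\begin{lemma}\label{lem:slope}
There are constants $\sigma$ and $c$ such that, as $N\to\infty$,
\[ \E\,|U(k,n)-U(0,0)-\sigma n|\le c|k|/N+o(N), \]
uniformly for $k\in\Z$ and $|n|\le N$.
\end{lemma}
\begin{proof}
By the ergodic theorem, $(U(0,n)-U(0,0))/n$ has an almost sure limit $\sigma$ as $n\to\pm\infty$. Since $U$ has bounded increments, $\sigma$ is invariant under all translations, hence constant. Put
\[ d_k=\max_{|n|\le N}|U(k,n)-U(k,0)-\sigma n|. \]
Then $\E\, d_k=\E\, d_0=o(N)$.

Any $N$ consecutive points of an orbit of the rotation meet every arc of relative length $3/N$. So among the lines $0,\dots,N-1$ there are a dense one and a sparse one with $|1-1/x_n|\le c/N$. The horizontal increments $1-a_n(k)/x_n$ of $U$ are at most $c/N$ on the first and at least $-c/N$ on the second. Comparing line $0$ with these two lines gives
\[ |U(k,0)-U(0,0)|\le c|k|/N+d_0+d_k. \]
Passing from $(k,0)$ to $(k,n)$ adds one more term $d_k$.
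\end{proof}

\subsection{Room for deformations}

Let $\delta\in(0,1/2)$ be small, let $N$ be large in terms of $\delta$, and let $J$ be an integer that is large in terms of $\delta$ and $N$. Constants in $O(\cdot)$ are absolute. Put
\[ K=\ceil{\delta^6N^2},\qquad D=\delta^4N. \]
For an irrational $x=x_0$, consider the \emph{standard strip} $\Lambda_n=x_n^{-1}\Z$, $0\le n\le N$. A \emph{site} is a pair $(\xi,n)$ with $\xi\in\Lambda_n$. The \emph{box} $Q_i$ consists of the sites with $iK\le\xi\le(i+1)K$. A site is a \emph{wall} if $n\in\{0,N\}$ or if $\xi$ is within distance $3$ of $K\Z$.

A path of sites may follow an obstacle to an adjacent line at no cost, or step to a neighbor on line $n$ at cost $\eps(x_n)$. Let $w(\xi)$ be the least cost of a path from $\xi$ to a wall. Both $w$ and $-w$ satisfy the hypothesis of Lemma~\ref{lem:ops}. Let $\rho(x)$ be the proportion of the sites of $Q_{-J},\dots,Q_{J-1}$ at which $w<D$.

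\begin{lemma}\label{lem:room}
$\int\rho\,d\nu=O(\delta)$.
\end{lemma}
\begin{proof}
The function $\eps$ vanishes only at $1$ and $2$, and does so linearly. By dominated convergence there is an absolute constant $\theta$ with $\int\log\coth(\theta\eps(x)/2)\,d\nu<1/20$. Put $m=\ceil{10\theta D}$. Call line $n$ \emph{regular} if $m\le n\le N-m$ and
\[ \min_{|j-n|<m}\eps(x_j)\ge\delta/D,\qquad \prod_{|j-n|<m}\coth(\theta\eps(x_j)/2)\le e^{m/10}. \]
The first inequality fails with probability $O(m\delta/D)=O(\delta)$. By the ergodic theorem, the second fails with probability tending to $0$ as $N\to\infty$. So the expected proportion of irregular lines is $O(\delta)$.

Let $n$ be regular, and consider a path of cost less than $D$ from $(\xi,n)$ to a wall. Suppose first that it avoids the lines $n\pm m$. It then makes at most $D^2/\delta\le\delta K$ horizontal steps, so $\xi$ is within $3\delta K+3$ of $K\Z$.

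Otherwise, stop the path when it first reaches a line $n\pm m$. Let $k_j$ be its net number of steps to the right on line $j$. Then
\[ \sum_{|j-n|<m}\eps(x_j)|k_j|<D,\qquad \xi+\sum_{|j-n|<m}k_j/x_j\in\Lambda_{n\pm m}. \]
Since $\sum_{k\in\Z}e^{-t|k|}=\coth(t/2)$, at most $e^{\theta D}e^{m/10}\le e^{m/5}$ vectors $(k_j)$ satisfy the inequality. For a given vector and sign, the possible $\xi$ lie in one coset of $\Lambda_n\cap\Lambda_{n\pm m}$. By~\eqref{eq:cross}, this subgroup has index at least $2^{\floor{m/3}}$ in $\Lambda_n$. These $\xi$ therefore have density at most $2e^{m/5}2^{-\floor{m/3}}$ in $\Lambda_n$, which tends to $0$ as $N\to\infty$.

Thus on a regular line the sites with $w<D$ have upper density $O(\delta)$. Every line has between $1/3$ and $2$ sites per unit length. Let $J\to\infty$ and apply Fatou's lemma to $1-\rho$.
\end{proof}

\subsection{Substitutive families}

We use the following inequality of Klartag and Lehec~\cite{KL}, in the form given by~\cite[Theorem~1.2]{HKS} for indicator functions. For finite sets $A,\tilde A\subset\Z^d$, with rounding taken coordinatewise,
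\begin{equation}\label{eq:BM}
|A|\,|\tilde A|\le
\bigl|\{\floor{(p+p')/2}: p\in A,\ p'\in\tilde A\}\bigr|\cdot
\bigl|\{\ceil{(p+p')/2}: p\in A,\ p'\in\tilde A\}\bigr|.
\end{equation}

For a rectangle $B$ whose bottom side is on line $0$, put
\[ \phi_B(x)=\min\{\log F(\tau,B): x_0(\tau)=x,\ B\text{ is level in }\tau\}. \]
The tilings in which $B$ is level form a compact set, on which $x_0$ is continuous and $F(\cdot,B)$ is locally constant. So $\phi_B$ is lower semicontinuous.

\begin{prop}\label{prop:key}
For every $\eta>0$ there is a rectangle $B$ with $\int\phi_B\,d\nu\ge(h-\eta)|B|$.
\end{prop}
\begin{proof}
Keep the parameters of the previous subsection. Put $L=(J+1)K+3^{N+1}$ and $L'=\floor{(1-\delta)JK}$, and let
\[ B=[-L,L]\times[0,N],\qquad B'=[-L',L']\times[0,N]. \]
The boxes $Q_{-J},\dots,Q_{J-1}$ contain at most $3|B|$ sites in total. Let $V$ be the set of their obstacles. For $p:V\to\Z$, define
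\[ \Delta_\sigma(p)=\sum_{i=-J}^{J-1}\ \min_{v\in\mathbb R}\sum_{(\xi,n)\in Q_i}|p(\xi)-\xi-\sigma n-v|. \]

\medskip\noindent\emph{Step 1: typical placements.}
Given a tiling $\tau$ with $x_0=x$ irrational, take the first obstacle that crosses the strip in a column $\ge0$. Translate the frame so that this obstacle is $0$. The strip is now standard, and $0\le p(0)<3^{N+1}$. Since $J$ is large, Lemma~\ref{lem:avg} shows that $|\Xi|\le JK-3$ on $B'$. Hence $x$ and $p|_V$ determine $\tau|_{B'}$.

To estimate $\Delta_\sigma(p)$, use $\min_v\sum_{z\in Q}|y_z-v|\le|Q|^{-1}\sum_{z,z'\in Q}|y_z-y_{z'}|$ in each box, and send each site $(\xi,n)$ to the vertex $(p(\xi),n)$. This map is at most two-to-one. Since gaps are at most $3$ and $N\le K$, all these vertices have abscissa $O(L)$, and those from one box have abscissas $O(K)$ apart. Each box has at least $KN/4$ sites. Therefore
\[ \Delta_\sigma(p)\le\frac{O(1)}{KN}\sum\bigl(|U(k',n')-U(k,n)-\sigma(n'-n)|+6\bigr), \]
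where the sum runs over a fixed set of $O(|B|KN)$ pairs of vertices of the strip with $|k'-k|=O(K)$. By Lemma~\ref{lem:slope}, each term has expectation $O(\delta^6N)$. By Markov's inequality, the event
\[ G=\{\Delta_\sigma(p)\le\delta^5N|B|\} \]
has probability $1-O(\delta)$. Let $A_x$ be the set of the functions $p|_V$ that come from tilings in $G$ with $x_0=x$.

\medskip\noindent\emph{Step 2: removing the slope.}
The standard strip is symmetric. The mirror image $\tilde p(\xi)=-p(-\xi)$ is again a placement of $V$, and $\Delta_{-\sigma}(\tilde p)=\Delta_\sigma(p)$. Apply~\eqref{eq:BM} to $A_x$ and its mirror image, and let $A'$ be the larger of the two sets of midpoints. Then $|A'|\ge|A_x|$. By Lemma~\ref{lem:ops} and the triangle inequality, each $p\in A'$ is a placement of $V$ with gaps at most $3$, and
\[ |p(0)|\le3^{N+1},\qquad \Delta_0(p)\le2\delta^5N|B|. \]

\medskip\noindent\emph{Step 3: fitting the border.}
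Let $\tau^0$ be a tiling that attains $\phi_B(x)$. Normalize its frame as in Step 1, call its placement $p^0$, and put $t=p^0(0)$. Since $B$ is level, $|U-t|\le8$ on $B$. By the choice of $L$, all obstacles of $V$ are placed in columns of $B$. Thus $|p^0(\xi)-\xi-t|\le11$ on $V$. The functions
\[ p^+=\max\bigl(p^0,\floor{\xi+t-11+w}\bigr),\qquad p^-=\min\bigl(p^0,\floor{\xi+t+11-w}\bigr) \]
are placements of $V$, and both equal $p^0$ at walls.

For $p\in A'$, let $v_i$ attain the $i$th minimum in $\Delta_0(p)$, and put $c_i=\floor{t-v_i}$. Define
\[ p^*=\max\bigl(p^-,\min(p^+,p+c_i)\bigr)\ \text{ on }Q_i,\qquad p^*=p^0\ \text{ outside }V. \]
Each condition on gaps concerns two obstacles of one line, at distance at most $3$. Either $p^*=p^0$ at both, or they lie in one box, where Lemma~\ref{lem:ops} applies. So $p^*$ is a placement of the whole frame of $\tau^0$. It is monotone on each line and agrees with $p^0$ at walls, so its tiling agrees with $\tau^0$ outside $B$. Hence there are at most $e^{\phi_B(x)}$ possible functions $p^*$.

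Call a site of $Q_i$ \emph{bad} if $w(\xi)<D$ or $|p(\xi)-\xi-v_i|>D/2$. There are at most $(3\rho(x)+4\delta)|B|$ bad sites. At every other site we have $p^*=p+c_i$, because $D$ is large. Walls are bad, so two neighboring sites that are not bad lie in the same box, and $p$ and $p^*$ have the same gap between them. The gaps of $p$ and $p^*$ thus differ in at most $r=(6\rho(x)+8\delta)|B|$ places, out of at most $3|B|$.

Now $p$ is determined by its gaps and by $p(0)$. So each $p^*$ comes from at most $3^{N+2}\,\delta^{-r}(1+4\delta)^{3|B|}$ elements of $A'$. We conclude that
\begin{equation}\label{eq:count}
|A_x|\le\exp\Bigl(\phi_B(x)+O\bigl((\rho(x)+\delta)\log(1/\delta)\bigr)|B|\Bigr).
\end{equation}

\medskip\noindent\emph{Step 4: entropy.}
Let $H$ denote Shannon entropy under $\mu$, and fix $\ell$. Cover a large $n\times n$ square by translates of $B'$. Revealing the types of $O(n)$ rows costs only $O(n)$, so subadditivity gives
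\[ h|B'|\le H(\tau|_{B'}\mid\text{types of rows }-\ell,\dots,\ell). \]
Let $\ell\to\infty$. As $x_0$ is a function of the types, $h|B'|\le H(\tau|_{B'}\mid x_0)$. Condition further on whether $G$ occurs. Then~\eqref{eq:count} and Lemma~\ref{lem:room} give
\[ h|B'|\le\log2+\mu(X\setminus G)\,|B|\log13+\int\phi_B\,d\nu+O(\delta\log(1/\delta))|B|. \]
Since $|B'|\ge(1-2\delta)|B|$, a small enough $\delta$ proves the proposition.
\end{proof}

\begin{theorem}\label{thm:family}
We have $\lim n^{-2}\log F(n)=h$. The number $h$ is computable.
\end{theorem}
\begin{proof}
Take $B$ from Proposition~\ref{prop:key}, with width $2L$ and height $N$. Choose a continuous $g\le\phi_B$ with $\int g\,d\nu\ge(h-2\eta)|B|$. In a level $n\times n$ square based on line $0$, place a grid of translates of $B$. They are level and can be retiled independently. So the square has at least
\[ \exp\Bigl(\floor{n/2L}\sum_{0\le j<\floor{n/N}}g(x_{jN})\Bigr) \]
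fillings. The points $x_{jN}$ also follow an irrational rotation, so they equidistribute uniformly. Thus $\log F(n)\ge(h-3\eta)n^2$ for large $n$. Together with $F(n)\le C_X(n)$, this proves the limit.

Let $S(n)\ge F(n)$ be the minimum of $F(\tau,B)$ over the $n\times n$ squares of Sturmian tilings. Given the types of the rows $-1,\dots,n-1$, a valid square is Sturmian if and only if some $x_0$ compatible with these types and some $\Xi(0,0)$ give $k-1/x_j\le\Xi(k,j)<k$ at all its vertices $(k,j)$. This is a finite system of rational linear inequalities in $1/x_0$ and $\Xi(0,0)$. So $S(n)$ is computable. Retiling squares independently gives $S(n)^{r^2}\le C_X(rn)$ for all $r$. Hence the numbers $n^{-2}\log S(n)$ approach $h$ from below. The entropy of any tileset can be computably approximated from above~\cite{HM}.
\end{proof}

\subsection{Numerical bounds}

\begin{theorem}\label{thm:bounds}
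The entropy of the Kari--Culik tileset satisfies $1/30<h<1/10$.
\end{theorem}
\begin{proof}
\emph{Lower bound.} Take $p(\xi)=\floor\xi$ on the frame $\Lambda_n=x_n^{-1}\Z$, with $x_0$ irrational. Consider a dense line of average $x$, and put $y=1/x$. The line below is $2y\Z$ and the line above is $3y\Z$. So for $\xi\in6y\Z$, the obstacles $\xi\pm y$ lie on this line only. Their possible positions depend only on $p(\xi)$, $p(\xi\pm2y)$ and $p(\xi\pm3y)$, and different pairs can be moved independently.

In each of the following cases, the listed words for the six gaps from $\xi-3y$ to $\xi+3y$ can be exchanged.
\[
\begin{array}{c|c|c}
p(\xi+jy)-p(\xi),\ \ j=-3,-2,2,3 & \text{gaps} & \text{frequency}\\ \hline
(-2,-1,1,2) & 101011,\ 101101,\ 110101 & \min(3-4y,\,6y-3)_+\\
(-2,-1,2,3) & 101111,\ 110111 & \min(2-2y,\,3y-2)_+\\
(-3,-2,1,2) & 111011,\ 111101 & \min(2-2y,\,3y-2)_+
\end{array}
\]
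Indeed, the fractional part of $\xi$ is equidistributed. The first case occurs when it lies in $[\max(2y-1,2-3y),\min(2-2y,3y-1))$, the second when it lies in $[\max(2y-1,3-3y),1)$, and the third is symmetric.

Integrate over $x\in[1,2]$ with respect to $dx$. The first frequency, and the sum of the other two, both give $I=6\log(6/5)-4\log(5/4)$. There are $x/6$ pairs per column. Averaging over lines with the measure $\nu$, we get
\[ h\ge\frac{I\log3+I\log2}{6\log6}=\frac I6>0.0335>\frac1{30}. \]

\emph{Upper bound.} Build an $n\times n$ pattern row by row. First fix the types, the bottom and left sides, and $x_0$ up to an error $1/n$; this is a choice among $e^{O(n)}$. A dividing row is determined by its bottom values and left state. Consider a doubling row with bottom average $x$. The estimates below are uniform by Lemma~\ref{lem:avg}.

If the top line is sparse, then $x\le1/2$ and the bottom gaps are $2$ or $3$. A gap $2$ splits in one way and a gap $3$ in two ways. This leaves at most $2^{(1-2x+o(1))n}$ rows.

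If the top line is dense, then $x\ge1/2$, and each bottom $0$ moves the state from $0$ to $1$. In a run of $\ell$ ones between two zeros, the state returns to $0$ at exactly one of $\ell$ places. There are $(1-x+o(1))n$ runs, containing $(x+o(1))n$ ones, and the two end runs contribute a factor at most $(n+1)^2$. For $x\le2/3$ we use $\ell\le2^{\ell-1}$, and for $x\ge2/3$ the concavity of $\log\ell$. Averaging over rows gives
\[ h\log6\le\log2\int_{1/3}^{2/3}\frac{|2x-1|}{x}\,dx+\int_{2/3}^1\frac{1-x}{x}\log\frac{x}{1-x}\,dx
=\log2\,\log\frac98+\int_0^{1/2}\frac{v\log(1/v)}{(1+v)^2}\,dv. \]
The first term is less than $0.0817$. Since $(1+v)^{-2}\le1-2v+3v^2-4v^3+5v^4$ for $v\ge0$, the last integral is at most
\[ \sum_{j=2}^6(-1)^j(j-1)2^{-j}\Bigl(\frac{\log2}{j}+\frac1{j^2}\Bigr)<0.0967. \]
Hence $h<0.1784/\log6<1/10$.
\end{proof}

\section{Forbidding finitely many patterns}\label{sec:forbid}

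\subsection{Introduction}

Forbidding finitely many patterns in $X$ produces exactly the subshifts of finite type (SFTs) contained in $X$. To remove all freedom, we would like to push every obstacle as far left as possible. An obstacle may be arbitrarily long, so checking this locally takes extra symbols. We first build a system with such symbols. We then use Theorem~\ref{thm:family} to store them, together with any other data, in the tiles themselves.

A tiling is \emph{$M$-balanced} if there are integers $c_{n,m}$ such that
\begin{equation}\label{eq:bal}
c_{n,m}\le p(\xi+m/x_n)-p(\xi)\le c_{n,m}+1\qquad(n\in\Z,\ 1\le m\le M,\ \xi\in\Lambda_n).
\end{equation}
Averaging along the line gives $c_{n,m}\le m/x_n\le c_{n,m}+1$. So $u$ differs by at most $1$ on two obstacles that are at most $M$ steps apart on a line.

\begin{lemma}\label{lem:level}
For every $R$ there is $M$ such that all $R\times R$ squares of $M$-balanced tilings are level.
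\end{lemma}
\begin{proof}
By~\eqref{eq:cross}, some obstacle $\zeta$ crosses all the rows of the square and is within $3^{R+1}$ of the value of $\Xi$ at a corner. For a vertex $(k,n)$ of the square, let $\xi=\Xi(k,n)$ and $\xi'=\xi+1/x_n$. Since $p(\xi)<k\le p(\xi')$, we have $u(\xi)<U(k,n)\le u(\xi')+3$. If $M$ is large in terms of $R$, both $\xi$ and $\xi'$ are at most $M$ steps from $\zeta$. Thus $u(\zeta)-1<U(k,n)\le u(\zeta)+4$.
\end{proof}

\subsection{A system of entropy zero}

Let $M\ge2$. A configuration of $Z_M$ is a tiling with two decorations.

First, all edges of line $n$ carry the same label $(c_{n,1},\dots,c_{n,M})\in\{0,\dots,3M\}^M$, and~\eqref{eq:bal} holds. We say that $\xi$ is \emph{blocked} on line $n$ if decreasing $p(\xi)$ by one would violate one of the inequalities~\eqref{eq:bal} of that line.

Second, each obstacle carries one bit on each of its lines, subject to two rules:
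\begin{enumerate}
\item[(a)] the bit of $\xi$ on line $n$ is $1$ if and only if $\xi$ is blocked on line $n$ or has bit $1$ on line $n-1$;
\item[(b)] if $\xi\in\Lambda_n\setminus\Lambda_{n+1}$, then its bit on line $n$ is $1$.
\end{enumerate}
These rules force every obstacle that lies on finitely many lines to be blocked on one of them.

An edge holds at most two obstacles and gaps are at most $3$. By~\eqref{eq:Xi}, each tile shows which obstacles of its bottom edge continue as which obstacles of its top edge. So all the rules are local, and $Z_M$ is an SFT.

\begin{prop}\label{prop:zero}
The system $Z_M$ is nonempty, and $\log C_{Z_M}(n)=O(n)$ for fixed $M$.
\end{prop}
\begin{proof}
Take the frame $\Lambda_n=x_n^{-1}\Z$ with $x_0$ irrational, and put $c_{n,m}=\floor{m/x_n}$. The cases $m=1,2$ of~\eqref{eq:bal} imply the conditions on gaps. The integer solutions of~\eqref{eq:bal} with $p(0)=0$ include $\floor\xi$ and are bounded at each obstacle. Their pointwise minimum is thus a solution, and in it every $\xi\ne0$ is blocked on some line. By~\eqref{eq:cross}, every $\xi\neq0$ lies on finitely many lines. Define its bits by (a), and give the obstacle $0$ the bit $1$ everywhere. This is a configuration of $Z_M$.

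Now consider any configuration. Call line $n$ \emph{exceptional} if $m/x_n\in\Z$ for some $1\le m\le M$. The $x_n$ are distinct, so there are at most $3M^2$ exceptional lines. We claim that two configurations $z,z'$ are equal if they agree outside a finite region and have the same values on the exceptional lines of $z$.

They have the same types and labels. Normalize their frames so that $\Xi=\Xi'$ far away; the frames then coincide. The placements $p$ and $p'$ agree on every line where the values agree. So they differ at finitely many obstacles only, and each of these lies on finitely many lines, none exceptional.

Suppose that $\max(p-p')>0$. Among the obstacles attaining this maximum, choose $\xi$ with $u(\xi)=p(\xi)-\xi$ largest. In $z$, it is blocked on a line that is not exceptional. This means that, for some $\xi'$ on that line, $p(\xi)-p(\xi')$ is the least value allowed by~\eqref{eq:bal}. As $p'$ also satisfies~\eqref{eq:bal}, we get $(p-p')(\xi')\ge(p-p')(\xi)$. As the line is not exceptional, the least allowed value is strictly less than $\xi-\xi'$, so $u(\xi')>u(\xi)$. This contradicts the choice of $\xi$. Hence $p\le p'$, and by symmetry $p=p'$. The bits then agree by (a), which proves the claim.

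Finally, extend each $n\times n$ pattern to a configuration. Record an annulus around the square, wider than the range of the rules, and the positions and values of the exceptional lines in the square. There are $e^{O(n)}$ possible records. If two patterns have the same record, one can be pasted in place of the other, and the claim shows that they are equal.
\end{proof}

\subsection{Writing inside the tilings}

A \emph{block map} is a continuous map that commutes with translations. An \emph{embedding} is an injective block map.

\begin{prop}\label{prop:embed}
For every $\beta\in[0,h)$ there is $M\ge2$ with the following property. If a subshift $Y$ has $h(Y)\le\beta$ and admits a block map $\pi:Y\to X$ whose images are all $M$-balanced, then $Y$ embeds in $X$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:family}, choose $R$ with $\log F(R)>\beta R^2$. Take $M$ from Lemma~\ref{lem:level}. There is $T$ such that, for all $a,b\ge T$, the $a\times b$ patterns of $Y$ can be coded injectively by arrays in
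\[ \{1,\dots,F(R)\}^{\floor{a/R}\times\floor{b/R}}. \]
Fix such a code for each shape. For each border of an $R\times R$ square, fix a numbering of its fillings.

We cut tilings into blocks as follows. Take an orbit with irrational terms, and let $\omega$ be the word of its types on rows $-r,\dots,r$. All orbits with a sufficiently close $x_0$ show the same word, so $\omega$ occurs with bounded gaps in every tiling. As $r$ grows, an occurrence centered at $n$ confines $x_n$ to a smaller and smaller interval, so the least distance between occurrences tends to infinity. Call line $n$ a \emph{cut} if $\omega$ is centered at $n$.

Divide the strip between two consecutive cuts at the abscissas $p(\zeta)$, where $\zeta$ runs over the obstacles crossing this strip. By~\eqref{eq:cross}, for large $r$ the resulting blocks are rectangles with both sides at least $T$. Their sizes are bounded, and they are determined by a local rule.

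Given $y\in Y$, cut $\pi(y)$ in this way. In each $a\times b$ block, lay out $\floor{a/R}\times\floor{b/R}$ squares of side $R$, starting from the lower left corner. They are level, so each has at least $F(R)$ fillings. Code the pattern of $y$ on the block, and replace each square by the filling whose number is the corresponding entry of the array. The result $\psi(y)$ is a tiling, and $\psi$ is a block map.

The replacements preserve the row types, hence the cuts. They also preserve $\Xi$ at every vertex that is not interior to a square. So they preserve the frame and the positions of all obstacles on cuts. Therefore $\psi(y)$ has the same blocks as $\pi(y)$. From $\psi(y)$ we can thus recover the blocks, the squares, the numbers of their fillings, and finally $y$.
\end{proof}

A real number is \emph{right-computable} if it is the infimum of a computable sequence of rationals. Hochman and Meyerovitch~\cite{HM} proved that the entropies of nonempty two-dimensional SFTs are exactly the nonnegative right-computable numbers.

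\begin{theorem}\label{thm:main}
Let $X$ be the set of Kari--Culik tilings and $h$ its entropy.
\begin{enumerate}
\item For every $\beta\in[0,h)$ there is a nonempty SFT $Z$ of entropy zero such that $Z\times W$ embeds in $X$ for every subshift $W$ with $h(W)\le\beta$.
\item A number is the entropy of a nonempty subshift obtained from $X$ by forbidding finitely many patterns if and only if it is right-computable and lies in $[0,h]$.
\item One can forbid finitely many patterns in $X$ so that the remaining set $Y$ is nonempty and satisfies $\log C_Y(n)=O(n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
For 1, take $M$ from Proposition~\ref{prop:embed} and $Z=Z_M$. By Proposition~\ref{prop:zero}, $h(Z\times W)=h(W)$. Forgetting $W$ and the decorations is a block map with $M$-balanced images, so $Z\times W$ embeds in $X$.

For 2, the condition is necessary by~\cite{HM}, and $h$ is attained by $X$ itself. For a right-computable $\beta\in[0,h)$, take an SFT $W$ of entropy $\beta$ from~\cite{HM}. The image of $Z\times W$ in $X$ is conjugate to $Z\times W$. So it is an SFT of entropy $\beta$.

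For 3, let $W$ be a single point. The image $Y$ of $Z$ is an SFT. Since the embedding has some finite radius $r$, we have $C_Y(n)\le C_Z(n+2r)=e^{O(n)}$.
\end{proof}

\subsection{Open problems}

Does $h$ have a closed form? The proof of Theorem~\ref{thm:family} gives an algorithm, but no bound on its running time. How fast does $n^{-2}\log F(n)$ converge?

The forbidden patterns in Theorem~\ref{thm:main} are very large. Is there a short list that gives entropy zero? Does $X$ contain a minimal SFT?

\section{Choices and cylindricity}

As reported in~\cite{DGG}, Monteil was led by his notion of cylindricity to conjecture that $\log C_X(n)$ has order $n$. Positive entropy refutes this for $X$. The argument behind the conjecture, sketched in~\cite{DGG}, does give a lower bound for every single tiling. In our coordinates it is short.

\begin{prop}
For $n\ge3$, every tiling contains at least $2^{\floor{n/3}}/6$ different $n\times n$ patterns.
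\end{prop}
\begin{proof}
Suppose that the vertical lines of abscissas $k<k'$ carry the same states in rows $0,\dots,n-1$. By~\eqref{eq:Xi}, the difference $\Xi(k',j)-\Xi(k,j)$ is the same for all $0\le j\le n$. It is positive, because one of these lines is dense, and it is at most $3(k'-k)$. It is a multiple of both $1/x_0$ and $1/x_n$, hence of the step $P\ge2^{\floor{n/3}}/2$ in~\eqref{eq:cross}. So $k'-k\ge2^{\floor{n/3}}/6$, and squares of this strip that are closer than this have different left sides.
\end{proof}

The system $Y$ of Theorem~\ref{thm:main} therefore satisfies $\log C_Y(n)=\Theta(n)$, and no nonempty subshift of $X$ has a smaller order of growth. The growth that Monteil conjectured for $X$ is thus attained after forbidding finitely many patterns.

\begin{thebibliography}{99}

\bibitem{BMP} R.~Bland, K.~McGoff, R.~Pavlov. Subsystem entropies of shifts of finite type and sofic shifts on countable amenable groups. arXiv:2201.01991.

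\bibitem{CKP} H.~Cohn, R.~Kenyon, J.~Propp. A variational principle for domino tilings. \emph{J. Amer. Math. Soc.} 14 (2001), 297--346.

\bibitem{Culik} K.~Culik II. An aperiodic set of 13 Wang tiles. \emph{Discrete Math.} 160 (1996), 245--251.

\bibitem{Desai} A.~Desai. Subsystem entropy for $\Z^d$ sofic shifts. \emph{Indag. Math.} 17 (2006), 353--359.

\bibitem{DGG} B.~Durand, G.~Gamard, A.~Grandjean. Aperiodic tilings and entropy. arXiv:1312.4126 (2013).

\bibitem{DGG2} B.~Durand, G.~Gamard, A.~Grandjean. Aperiodic tilings and entropy. \emph{Theoret. Comput. Sci.} 666 (2017), 36--47.

\bibitem{HKS} D.~Halikias, B.~Klartag, B.~A. Slomka. Discrete variants of Brunn--Minkowski type inequalities. \emph{Ann. Fac. Sci. Toulouse Math.} 30 (2021); arXiv:1911.04392.

\bibitem{HM} M.~Hochman, T.~Meyerovitch. A characterization of the entropies of multidimensional shifts of finite type. \emph{Ann. of Math.} 171 (2010), 2011--2038.

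\bibitem{Kari} J.~Kari. A small aperiodic set of Wang tiles. \emph{Discrete Math.} 160 (1996), 259--264.

\bibitem{KL} B.~Klartag, J.~Lehec. Poisson processes and a log-concave Bernstein theorem. \emph{Studia Math.} 247 (2019), 85--107.

\bibitem{Krieger} W.~Krieger. On the subsystems of topological Markov chains. \emph{Ergodic Theory Dynam. Systems} 2 (1982), 195--202.

\bibitem{NHL} N.~Nikola, D.~Hexner, D.~Levine. Entropic commensurate-incommensurate transition. arXiv:1211.6972 (2012).

\bibitem{Sheffield} S.~Sheffield. Random surfaces. \emph{Ast\'erisque} 304 (2005).

\bibitem{Siefken} J.~Siefken. A minimal subsystem of the Kari--Culik tilings. \emph{Ergodic Theory Dynam. Systems} 37 (2017); arXiv:1410.1572.

\bibitem{Thurston} W.~P. Thurston. Conway's tiling groups. \emph{Amer. Math. Monthly} 97 (1990), 757--773.

\end{thebibliography}

\end{document}
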